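\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
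\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\begin{document}

\title{The number of families of quadratic Cremona transformations of $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E07, 14E05; Secondary 14M12, 14D06, 14Q20.}
\keywords{Cremona transformation, quadratic map, irreducible component, algebraic growth, matrix of linear forms, stable reduction.}

\begin{abstract}
We prove that, for large $n$, the logarithm of the number of irreducible components of $\Bir_2(\PP^n)$ lies between $cn^3$ and $Cn^3\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The ground field is $\CC$. For $n\ge2$ the Cremona group $\Bir(\PP^n)$ is not an algebraic group, but its elements of a given degree $d$ form an algebraic variety $\Bir_d(\PP^n)$ \cite{BF13}. The first step in any classification of these elements is to list the irreducible components of this variety.

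In the plane the components correspond to homaloidal types, and were studied by C. Bisi, A. Calabri and M. Mella \cite{BCM15}. A. Calabri, S. Cantat, A. Massarenti, F. Maucourant and M. Mella proposed to measure a group of birational maps by the growth of its number of components. They showed that, for plane maps of degree at most $d$, the double logarithm of this number has order $\sqrt{\log d}$ \cite{CCMMM25}.

In the other direction one fixes the degree and lets the dimension grow. The classical case is $d=2$. There is one component for $n=2$, and I. Pan, F. Ronga and T. Vust found three for $n=3$ \cite{PRV01}. Recently G. Grassi and A. Massarenti determined the multidegrees for $n=4$ and gave a list of nine components \cite{GM26}. For maps with quadratic inverse, A. Bruno and A. Verra \cite{BV11} and L. Pirio and F. Russo \cite{PR14} reached $n=5$. To our knowledge, the order of growth of the number of components with $n$ was not known.

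In this paper we determine its exponent. Set $V=H^0(\PP^n,\OO_{\PP^n}(2))$. As in \cite{GM26}, we view $\Bir_2(\PP^n)$ inside $\Gr(n+1,V)$, as the locus of systems without fixed component which define a birational map. Let $N(n)$ be the number of its irreducible components. We begin with a construction.

\begin{introthm}\label{intro:lower}
There is a constant $c>0$ such that $N(n)\ge\exp(cn^3)$ for all sufficiently large $n$.
\end{introthm}

The inverse of a quadratic transformation can have degree $2^{n-1}$, which is Gabber's bound \cite[Theorem 1.5]{BCW82}. So the obvious equations of $\Bir_2(\PP^n)$ have exponential degree in about $n^3/2$ unknowns, and B\'ezout's theorem gives nothing better than $\exp(O(n^4))$. We show that the locus behaves as if its equations had polynomial degree. Let $\cB\subset V^{n+1}$ be the set of ordered bases of members of $\Bir_2(\PP^n)$.

\begin{introthm}\label{intro:upper}
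There is a constant $C$ such that, for all $n\ge2$, the sum of the degrees of the irreducible components of $\overline{\cB}$ is at most $\exp(Cn^3\log n)$.
\end{introthm}

Together these give our main theorem.

\begin{introthm}\label{intro:main}
For all sufficiently large $n$ one has
$$
cn^3\le\log N(n)\le Cn^3\log n .
$$
In particular, $\displaystyle\lim_{n\to\infty}\frac{\log\log N(n)}{\log n}=3$.
\end{introthm}

We do not know whether the factor $\log n$ is needed, and we make no attempt to optimize the constants. The $i$-th projective degree of a quadratic map is at most $2^i$, so there are only $\exp(O(n^2))$ multidegrees. Hence some multidegree is shared by the general members of $\exp(cn^3-O(n^2))$ components. Thus numerical invariants, which guide the classification in low dimension, separate almost none of the families when $n$ is large.

For Theorem~\ref{intro:lower} we start from an equation in one $k\times k$ matrix with $2^{k^2/6}$ isolated solutions. We encode $k-1$ independent solutions in a single matrix of linear forms of size $O(k)$, in such a way that they survive every deformation preserving the generic rank. This uses von Staudt constructions, as in the universality theorems of N. Mn\"ev and R. Vakil \cite{Mnev88,Vakil06}, and a retraction along a one-parameter subgroup, as in the work of J. Jelisiejew on Hilbert schemes \cite{Jel20}. Then we attach to the matrix a quadratic Cremona transformation, and show that all its birational deformations contain a deformed matrix of the same rank.

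For Theorem~\ref{intro:upper} we count isolated birational maps in a linear family. As the general member tends to such a map, the inverse image of a line degenerates, and its stable limit has a distinguished rational component. The nodes on this component fall into at most $n+1$ conjugacy classes. We show that the components adjacent to these nodes detect all the directions of degeneration. In characteristic zero their moduli can be read from jets of polynomial order, and a Hilbert function estimate concludes the proof. None of the low-dimensional classifications is used.

\subsection*{Organization of the paper}
Section~\ref{sec:general} contains two lemmas on the Jacobian. In Section~\ref{sec:identities} we construct a system of matrix identities, and in Section~\ref{sec:matrices} we turn it into a rank condition. Theorem~\ref{intro:lower} is proved in Section~\ref{sec:lower}. Sections~\ref{sec:degenerations} and \ref{sec:upper}, which depend only on Lemma~\ref{lem:exceptional}, contain the proof of Theorem~\ref{intro:upper}.

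\section{Quadratic maps and their Jacobians}\label{sec:general}

The set $\cB$ is locally closed \cite[Section 2]{BF13}. It is a $\GL_{n+1}$-bundle over $\Bir_2(\PP^n)$, so it has $N(n)$ components. Each of them is stable under the group $\bG=\GL_{n+1}\times\GL_{n+1}$ of changes of coordinates in the source and in the target. We view $F\in V^{n+1}$ as a self-map of $\CC^{n+1}$ and set $J_F=\det dF$. An \emph{arc} is a point with values in $\CC[[\tau]]$.

\begin{Lemma}\label{lem:exceptional}
The transformation defined by $F\in\cB$ maps $\PP^n\setminus V(J_F)$ isomorphically onto the complement of a hypersurface with at most $n+1$ irreducible components.
\end{Lemma}

\begin{proof}
On this affine open set the map is \'etale and birational, hence an open immersion. The image is affine, so its complement is a hypersurface. Comparing the groups of units, we see that this hypersurface has as many components as $V(J_F)$, and $\deg J_F=n+1$.
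\end{proof}

\begin{Lemma}\label{lem:fold}
Let $F_\tau$ be an arc in $\cB$, let $u\in\CC^{n+1}$ and $p\ge1$. Assume that $F_\tau\equiv\widehat F_\tau+\tau^pG$ modulo $\tau^{p+1}$ near $u$, where, in suitable formal coordinates over $\CC[[\tau]]$ on the source,
$$
\widehat F_\tau(w,\kappa)=\bigl(w,\ M(w)\kappa+y(w)\bigr).
$$
Assume that, at $u$ and for $\tau=0$, the square matrix $M$ has corank one and $d(\det M)\ne0$. Let $h\mapsto u_h$ be the curve through $u$ along which $w$ is constant and $\kappa$ moves linearly in the direction of $\ker M$. If a non-zero covector $\lambda_h$ is affine in $h$ and kills the image of $dF_0$ at $u_h$, then $\lambda_hG(u_h)$ is affine in $h$.
\end{Lemma}

\begin{proof}
The general fiber of $F\in\cB$ is a pair of opposite points. So, at a general point of a component of $V(J_F)$, either $dF$ has corank at least two or its kernel is tangent to the component. Otherwise $F$ would be locally a ramified cover. Hence $J_F$ divides $dJ_F\cdot\operatorname{adj}(dF)$. By Gauss's lemma the same holds for $F_\tau$ over $\CC[[\tau]]$.

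After changes of coordinates we have $\widehat F_\tau=(s,sh,r_3,\dots,r_{n+1})$, and $\lambda_h$ is a constant multiple of $(-h,1,0,\dots,0)$. Take $h$ and all the components of $F_\tau$ but the second as new source coordinates. Modulo $\tau^{p+1}$ the second component becomes $sh+\tau^p(G_2-hG_1)$. The kernel is spanned by $\partial_h$, and the Jacobian is $s+\tau^p\partial_h(G_2-hG_1)$. Tangency gives $\partial_h^2(G_2-hG_1)=0$ on $s=0$.
\end{proof}

\section{A system of matrix identities}\label{sec:identities}

Let $k$ be a positive multiple of $3$ and $m=k-1$. In this section matrices are $k\times k$, with indices $0,\dots,m$, and \emph{bounded} means bounded independently of $k$. Set $\phi(a,c)=a^2+4ac+c^2-2m(a+c)$ and
$$
C=\bigl(3^{-\phi(a,c)-2m^2}\bigr),\qquad
\Delta=\diag\bigl(3^{7m^2(2m+1-2a)}\bigr),\qquad
\Delta'=\diag\bigl(3^{-14m^2c}\bigr).
$$

\begin{Lemma}\label{lem:many}
The equation
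\begin{equation}\label{eq:matrix}
X^2+\Delta X\Delta'=C
\end{equation}
has at least $2^{k^2/6}$ isolated complex solutions.
\end{Lemma}

\begin{proof}
Put $X_{ac}=3^{\phi(a,c)}Y_{ac}$. Since $\phi(a,b)+\phi(b,c)=2(a+b+c-m)^2-\phi(a,c)-2m^2$, the equations become
$$
\sum_b3^{2(a+b+c-m)^2}Y_{ab}Y_{bc}+3^{\ell(a,c)}Y_{ac}=1,
$$
where $\ell(a,c)=7m^2\bigl(2(m-a-c)+1\bigr)+2\phi(a,c)+2m^2$. As $-m^2\le\phi\le2m^2$, this exponent is positive if $a+c\le m$ and negative otherwise. In the second case divide the equation by $3^{\ell(a,c)}$. Modulo $3$ we get
$$
Y_{ac}=0\quad(a+c>m),\qquad Y_{ab}Y_{bc}=1\quad(a+b+c=m).
$$
Each cyclic orbit of triples with sum $m$ gives the two non-degenerate solutions $Y_{ab}=Y_{bc}=Y_{ca}=\pm1$. There are at least $k^2/6$ orbits. By Hensel's lemma the solutions lift to non-degenerate solutions over $\ZZ_3$, and these are algebraic over $\QQ$.
\end{proof}

An \emph{identity} among invertible matrices, called \emph{generators}, is an equality between two sums of words in the generators and their inverses. A system of identities is bounded if its total length is bounded. Let $S$ be the shift $\epsilon_a\mapsto\epsilon_{a+1}$, $\epsilon_m\mapsto0$ of the standard basis. Let $T$ be its transpose, $E$ the coordinate projection onto $\epsilon_0$, and $\Gamma=(3^{-4ac})$.

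\begin{Lemma}\label{lem:constants}
The matrices $1+S$, $1+T$, $1+E$, $\Gamma$, $\Delta$, $\Delta'$, $C$ belong to a list of invertible matrices satisfying a bounded system of identities, such that every nearby solution of the system is simultaneously conjugate to this list.
\end{Lemma}

\begin{proof}
Let $D=\diag(3^a)$, and impose
$$
E^2=E,\quad DE=E,\quad DS=3SD,\quad TD=3DT,\quad ST=1-E.
$$
In a nearby solution let $\epsilon_0$ span the image of $E$, and put $\epsilon_a=S^a\epsilon_0$. These vectors form a basis with $D\epsilon_a=3^a\epsilon_a$. Looking at eigenvalues, $S\epsilon_m=T\epsilon_0=0$ and $T\epsilon_a$ is a multiple of $\epsilon_{a-1}$. The last identity shows that $T$ and $E$ are standard in this basis.

Let $H$ be an invertible diagonal matrix already defined. The matrix $H'=\diag(\prod_{i<a}H_{ii})$ is the only solution of $H'D=DH'$, $H'E=E$, $H'S=SH'H$. The scalar $H_{mm}$ is the only matrix which commutes with $S,T$ and agrees with $H$ on the image of $1-TS$. A bounded number of these operations, products and inverses produces $\Delta$, $\Delta'$ and the two diagonal matrices which turn $\Gamma$ into $C$. Finally, $\Gamma$ is the only solution of $(1-S)\Gamma E=E$, $\Gamma S=D^{-4}\Gamma TS$.
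\end{proof}

Let $w$ be a choice of an isolated solution $X_\zeta$ of \eqref{eq:matrix} for each of the $m$ roots $\zeta$ of $1+t+\dots+t^m$. There are at least $2^{mk^2/6}$ choices. By interpolation there are polynomial matrices $X(t),H(t)$ of degree at most $m$ with $X(\zeta)=X_\zeta$ and
$$
X(t)^2+\Delta X(t)\Delta'-C=(1+t+\dots+t^m)H(t).
$$

Let $K$ be the field of rational functions in the $3k+3$ variables $d,d',t,\xi_a,\xi'_a,\xi''_a$. Let $\xi,\xi',\xi''$ be the matrices having these variables in the first column and zero elsewhere, and let $\eta$ be the transpose of $\xi'$. In the next formulas we set $d=1$. The matrix $P=(1-tS)^{-1}E$ has first column $(1,t,\dots,t^m)$, and $P^*=E(1-tT)^{-1}$ is its transpose. So there are matrices $M_1,M_2,M_3$ of linear forms in $\xi$, and $N$ of linear forms in $\xi'$, with
\begin{equation}\label{eq:tensors}
M_1P=X(t)\xi,\quad M_2P=X(t)\Delta'\xi,\quad M_3P=H(t)\xi,\quad P^*N=\eta X(t).
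\end{equation}
There are also matrices $L^\vee$ of linear forms in $\xi''$ such that
\begin{equation}\label{eq:swap}
L\xi''=L^\vee\xi\quad(L=M_1,M_2,M_3),\qquad L\xi''=L^\vee\xi'\quad(L=N,\eta).
\end{equation}

Let $L$ range over $t,\xi,\xi',\xi'',\eta,M_1,M_2,M_3,N$ and the five matrices $L^\vee$. Besides the constant generators of Lemma~\ref{lem:constants}, we take the \emph{fractional} generators
$$
\sigma=\frac{d'}{d},\quad \Phi_L=\frac{L+d'}{d},\quad \Phi'_L=\frac{L+d}{d'},\quad \Psi=\frac{d-tS}{d'},\quad \Psi'=\frac{d-tT}{d'} .
$$
Each numerator is invertible modulo the corresponding denominator. In an identity, the letter $L$ stands for $\Phi_L-\sigma=L/d$. The generators satisfy the following bounded system.
\begin{enumerate}[label=(I\arabic*)]
\item The identities of Lemma~\ref{lem:constants}, and $\sigma,t$ commute with $S,T$.
\item $\Phi_L-\sigma=\sigma\Phi'_L-1$, \ $\sigma\Psi=1-tS$, \ $\sigma\Psi'=1-tT$.
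\item $\xi=\xi E$, $\xi'=\xi'E$, $\xi''=\xi''E$, $\eta=E\eta$, and \eqref{eq:swap}.
\item $P^*N\xi=\eta M_1P$, \ $P^*N\Delta'\xi=\eta M_2P$, and
$$
P^*NM_1P+\eta\Delta M_2P-\eta C\xi=\eta M_3P\,\Gamma P .
$$
\end{enumerate}
For the last one, note that $P=PE$ and $E\Gamma P=(1+t+\dots+t^m)E$.

A \emph{deformation} of the generators replaces each constant generator by a nearby constant matrix. It replaces each fractional generator by $R_1^{-1}R_2$, where $R_1,R_2$ are matrices of linear forms close to its denominator and to its numerator.

\begin{Lemma}\label{lem:system}
\begin{enumerate}
\item The choice $w$ is recovered from any small deformation satisfying \textup{(I1)--(I4)}, by an algebraic procedure which is independent of $w$ and invariant under simultaneous conjugation.
\item Put $\dot\Phi=0$ for each constant generator. For each fractional generator with denominator $e$, put $\dot\Phi=(\alpha-\beta\Phi)/e$ with $\alpha,\beta$ constant matrices. If the matrices $\Phi+\varepsilon\dot\Phi$ satisfy the system modulo $\varepsilon^2$, then there is a constant vector field $\partial$ with $\dot\Phi=\partial\Phi$ for all $\Phi$.
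\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put the constants in standard form. Then $\sigma$ is scalar, hence a ratio of two linear forms, which we call again $d'/d$. The matrix $d\Phi_L-d'=d'\Phi'_L-d$ has poles only on the intersection of two coprime determinants. So it is a matrix $L$ of linear forms. Take $d,d',t$ and the entries of $\xi,\xi',\xi''$ as new variables.

By \eqref{eq:swap} the rows of $M_i$ are, modulo $\xi$, linear syzygies of $\xi''$. So $M_i$ involves only $\xi,\xi''$, and likewise $N,\eta$ involve only $\xi',\xi''$. Now set $\xi''=0$ and $d=1$. Then $M_iP=X_i(t)\xi$ and $P^*N=\eta X_0(t)$ for unique polynomial matrices $X_i(t)$. By (I4) we have $X_0=X_1$ and $X_2=X_1\Delta'$, and each $X_1(\zeta)$ solves \eqref{eq:matrix}. It is close to the isolated solution $X_\zeta$, so it equals $X_\zeta$.

(ii) By (I1) the matrices $\alpha,\beta$ of $\sigma$ are scalar. Subtracting a combination of $\partial_d$ and $\partial_{d'}$, we get $\dot\sigma=0$. Then (I2) gives $\alpha-\beta\Phi_L=\alpha'-\beta'\Phi'_L$. Comparing poles, $\beta=\beta'=0$, so each $L$ varies by a constant matrix $\dot L$. By (I1) and (I3) we can subtract a further constant vector field to obtain $\dot t=\dot\xi=\dot\xi'=\dot\xi''=0$. Then \eqref{eq:swap} forces all the other $\dot L$ to vanish, and (I2) gives $\dot\Psi=\dot\Psi'=0$.
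\end{proof}

\section{Matrices of linear forms of bounded rank}\label{sec:matrices}

First, we translate the system into a configuration of subspaces. Set $\cN=K^{3k}$. A \emph{linear syzygy} of a finite-dimensional $\CC$-subspace $U\subset\cN$ is a tensor $\sum\ell\otimes u$, with $\ell$ linear forms and $u\in U$, such that $\sum\ell u=0$.

\begin{Lemma}\label{lem:configuration}
For each $w$ there is a family $\cU$ of $\CC$-subspaces of $\cN$, indexed by a fixed finite set, with the following properties.
\begin{enumerate}
\item Each $U$ has dimension between $2$ and $2k$, and at most $k$ independent linear syzygies. The coefficients of all these syzygies span the space of linear forms.
\item An endomorphism of $U$ which preserves $U\cap U'$ for all $U'\in\cU$, with at most one exception, is scalar.
\item Let $\theta_U\colon U\to\cN$ be linear maps which agree on intersections. If $\sum\ell\,\theta_U(u)=0$ for every linear syzygy of every $U$, then $\theta$ extends to a $K$-linear map. If these sums only lie in $U$, then $\theta$ is the sum of a $K$-linear map and a constant vector field.
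\item A small deformation of $\cU$ which preserves the inclusions, and along which all linear syzygies deform, determines up to conjugation a deformation of the generators satisfying \textup{(I1)--(I4)}.
\end{enumerate}
\end{Lemma}

\begin{proof}
A \emph{vector} will be a column of $k$ elements of $\cN$ which are linearly independent over $K$. Vectors are \emph{independent} if all their entries together are so. Brackets denote the $\CC$-span of the entries. Split the standard basis of $\cN$ into three vectors $v_0,h,g$.

For each identity $\sum\omega_i=\sum\omega'_i$, list the images of $v_0$ under the final segments of the words. List also the partial sums $h-\omega_1v_0-\dots-\omega_iv_0$ and their analogues for the $\omega'_i$, giving the two complete sums the same label. These vectors are linked by relations of two kinds:
$$
v''=v-v'\quad(v,v'\text{ independent}),\qquad v'=\Phi v\quad(\Phi\text{ a generator}).
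$$
For each relation of the second kind obtained so far, add the vectors $\Phi h$, $v-h$, $v'-\Phi h$, the relations defining them, and the relation
\begin{equation}\label{eq:share}
v'-\Phi h=\Phi(v-h).
\end{equation}
Put in $\cU$ the space $\langle g\rangle$, the spaces $\langle v\rangle,\langle v+g\rangle,\langle v,g\rangle$ for each listed vector, and $\langle v,v'\rangle$ for each relation. Add $\langle v+g,v'\rangle$ and $\langle v+g,v'+g\rangle$ for each relation of the first kind. Finally, add seven general subspaces of dimension $\frac23\dim U$ in each of these spaces $U$.

(i) Syzygies occur only inside $\langle v,\Phi v\rangle$, for $\Phi=R/e$ fractional. Since $R$ is invertible modulo $e$, they are the combinations of the rows of $ev'-Rv=0$.

(ii) Each of the seven subspaces meets the other six in general subspaces of half its dimension. Only scalars preserve five such subspaces: three of them identify the space with a square $U_0\oplus U_0$, and the other two are graphs of general matrices. For the original spaces, apply this to six of their seven subspaces, which overlap and span.

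(iv) Denote deformed objects by a tilde, and choose a basis $\tilde g$ of the deformation of $\langle g\rangle$. The deformation of $\langle v\rangle$ has a unique basis $\tilde v$ such that $\tilde v+\tilde g$ spans the deformation of $\langle v+g\rangle$. For a relation of the first kind, $\tilde v''$ spans
$$
\langle\tilde v,\tilde v'\rangle\cap\langle\tilde v+\tilde g,\tilde v'+\tilde g\rangle=\langle\tilde v-\tilde v'\rangle,
$$
and $\tilde v''+\tilde g$ has entries in $\langle\tilde v+\tilde g,\tilde v'\rangle$. Hence $\tilde v''=\tilde v-\tilde v'$. A relation of the second kind gives $\tilde v'=\tilde\Phi_v\tilde v$, with $\tilde\Phi_v$ a deformation of $\Phi$. This follows from $\langle v'\rangle=\langle v\rangle$ if $\Phi$ is constant, and from the deformed syzygies otherwise. Since $\tilde v$ and $\tilde h$ are independent, \eqref{eq:share} gives $\tilde\Phi_v=\tilde\Phi_h$. So $\tilde\Phi$ is well defined, and the partial sums show that the identities hold.

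(iii) The map $\theta$ respects relations of the first kind and commutes with constant generators. For a fractional generator, the weaker hypothesis gives $\theta(\Phi v)-\Phi\theta(v)=\dot\Phi v$, with $\dot\Phi$ as in Lemma~\ref{lem:system}(ii). As in (iv), $\dot\Phi$ does not depend on $v$, and the identities hold to first order. So $\dot\Phi=0$ after subtracting a constant vector field. Under the stronger hypothesis $\dot\Phi=0$ from the start. In both cases $\theta$ then agrees with the $K$-linear map having the same values on $v_0,h,g$.
\end{proof}

Next, we assemble $\cU$ into one matrix. Consider the Cartesian product of the Petersen graph with the complete graph on the index set of $\cU$. A vertex $j$ carries a space $U_j$. Its three neighbors with the same index are its \emph{twins}, and the copies of the complete graph are the \emph{layers}. The Petersen graph has girth five, so a vertex other than $j$ is equal or adjacent to at most one twin of $j$.

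Introduce new variables $e_j,f_j$, called \emph{tags}. The \emph{positions} are the monomials $p_j=e_jf_j$, with space $U_j$, and, for each edge, $p_{jj'}=e_je_{j'}$, with space $U_{jj'}=U_j\cap U_{j'}$. Set
$$
\cV=\bigoplus_p\,p\,U_p\subset\cN[e,f].
$$
Let $A_w$ be the matrix whose columns are indexed by a homogeneous basis of $\cV$, and whose rows are a homogeneous basis of all the linear syzygies of $\cV$. Here linear forms may involve the tags, and homogeneity refers to the torus which rescales the tags. This torus acts on the rows, columns and variables, and fixes $A_w$. The numbers of rows, columns and variables are $O(k)$. The syzygies identify the spaces along their intersections, so the module presented by $A_w$ over $K(e,f)$ is $\cN\otimes_KK(e,f)$.

A matrix $\delta$ of linear forms is \emph{tangent} if $\delta(\ker A_w)\subset\im A_w$ at the generic point; compare the rank-neutral directions of \cite{Dra06}. It is \emph{trivial} if it is induced by an infinitesimal linear change of rows, columns and variables. Its possible weights under the torus are Laurent monomials in the tags. In the next lemma we allow one additional tag $y$, which occurs in no position.

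\begin{Lemma}\label{lem:tangent}
Let $\delta$ be a tangent matrix of weight $\gamma\ne1$, with $\deg\gamma\ge0$. If $\gamma$ is not of the form $e_{j'}/f_j$, then $\delta$ is trivial.
\end{Lemma}

\begin{proof}
Tangency means that there is a linear map $\theta\colon\cV\to\cN\otimes_KK(e,f)$ such that, for each row $\sum\ell\otimes u$ of $A_w$, the corresponding row of $\delta$ evaluates to $-\sum\ell\,\theta(u)$. All syzygies are combinations of rows. So $\delta$ is trivial as soon as $\theta$ is the sum of an endomorphism of $\cV$, a $K(e,f)$-linear map and a linear vector field.

Write $\theta(pu)=\gamma p\,\theta_p(u)$. For a Laurent monomial $\mu$, let $U(\mu)$ be the sum of the $U_p$ with $p\mid\mu$; it is zero if $\mu$ has a negative exponent. For $u\in U_{jj'}$, the syzygy $e_{j'}\cdot p_ju=f_j\cdot p_{jj'}u$ gives
\begin{equation}\label{eq:wire}
\theta_j(u)-\theta_{jj'}(u)\in U(\gamma p_je_{j'}),
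\end{equation}
and this difference is zero if $\deg\gamma>0$.

Assume that $\gamma$ has no denominator. Then the $\theta_p$ agree along all edges. For a syzygy of $U_j$, the sum $\sum\ell\,\theta_j(u)$ lies in $U(\gamma p_j)=U_j$ if $\deg\gamma=1$, and vanishes if $\deg\gamma>1$. Lemma~\ref{lem:configuration}(iii) applies.

Now let a tag of $j$ occur in the denominator of $\gamma$. If possible, choose $j$ so that this tag is $f_j$. The rows of $\delta$ whose monomial does not involve $j$ vanish. Apply Lemma~\ref{lem:configuration}(iii) to a layer not containing $j$, and propagate along twins. After subtracting a linear map, $\theta_p=0$ for all positions not involving $j$. If $\deg\gamma>0$, then \eqref{eq:wire} gives $\theta=0$. So assume $\deg\gamma=0$.

Suppose that $f_j$ is in the denominator. By \eqref{eq:wire} with $j,j'$ exchanged, all the $\theta_{jj'}$ vanish. Hence $\theta_j(U_{jj'})\subset U(\gamma p_je_{j'})$. If $\gamma p_j$ has a negative exponent, so does $\gamma p_je_{j'}$ for some twin $j'$, and $\theta_j=0$. Otherwise $\gamma p_j=ab$ for two tags $a,b\ne f_j$.
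\begin{itemize}
\item If $a,b\ne e_j$, choose a twin $j'$ which is neither equal nor adjacent to the vertices of $a$ and $b$. Then $\theta_j(U_j)\subset U(ab)$, so $\theta(\cV)\subset\cV$.
\item If $a=e_j$, then $\gamma=b/f_j$, and $b$ is not an $e$-tag by hypothesis. So $U(e_jbe_{j'})=U_{jj'}$ unless $b=f_{j'}$. By Lemma~\ref{lem:configuration}(ii), $\theta_j$ is a scalar endomorphism of $U_j$, and $\theta$ is a multiple of $b\,\partial/\partial f_j$.
\end{itemize}

Finally, suppose that the denominator contains only $e$-tags. The right-hand side of \eqref{eq:wire} is then $U(\gamma p_{jj'})$. After subtracting an endomorphism of $\cV$, each $\theta_{jj'}$ is the restriction of $\theta_j$. Exchanging $j,j'$ in \eqref{eq:wire} gives $\theta_j(U_{jj'})\subset U(\gamma e_jp_{j'})$. If $\gamma e_j$ has a negative exponent, a suitable twin gives $\theta_j=0$. Otherwise $\gamma e_j$ is a tag $a$, and $U(ap_{j'})=U_{j'}$. Again $\theta_j$ is scalar, and $\theta$ is a multiple of $a\,\partial/\partial e_j$.
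\end{proof}

There are only $k^{O(1)}$ possibilities for the numbers of rows and columns of each weight. From now on we keep a set of at least $2^{mk^2/6}k^{-O(1)}$ choices $w$ for which these numbers agree. The matrices $A_w$ then have the same size and the same generic rank $r$.

\begin{Proposition}\label{prop:matrices}
Each matrix $A=A_w$ has the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item The kernels of $A(x)$, for $x$ general, span the whole source.
\item A constant matrix which maps $\ker A(x)$ into $\im A(x)$ for general $x$ is a value of $A$.
\item For each column, the entries of the combinations of rows vanishing in that column span the space of linear forms.
\end{enumerate}
Moreover, there is a linear space of matrices containing all the $A_w$, whose subvariety $\cR$ of matrices of generic rank at most $r$ has the following properties.
\begin{enumerate}[label=\textup{(A\arabic*)},start=4]
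\item An arc through $A_w$ of matrices of generic rank at most $r$ is moved into $\cR$ by an arc, through the identity, of linear changes of rows, columns and variables.
\item There are pairwise disjoint constructible sets $\cR_w\subset\cR$ such that $\cR_w$ is a Euclidean neighborhood of $A_w$ in $\cR$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Property (A1) holds because the columns correspond to a basis of $\cV$. For (A2), apply Lemma~\ref{lem:tangent} to the homogeneous parts of $y$ times the matrix, and take the coefficient of $y$. For (A3), the syzygies in a layer avoiding the column involve all the original variables. For twins $j,j'$, the rows with monomial $p_je_{j'}$ span a space of dimension at least two. So some non-zero combination of them vanishes in the given column, and it involves $f_j$ and $e_{j'}$.

The finitely many weights of negative degree which occur, together with the weights $e_{j'}/f_j$, lie in an open half-space. Choose a general one-parameter subgroup which is positive on them. Take as linear space the sum of its non-negative weight spaces. In the variety of matrices of generic rank at most $r$, take an invariant affine-linear slice transverse to the orbit of $A_w$. By Lemma~\ref{lem:tangent} its tangent space has no negative weight. Hence the coordinates of negative weight spaces vanish in its completed local ring. This proves (A4).

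Passing to the limit along the subgroup maps $\cR$ to the torus-invariant matrices of generic rank at most $r$. Let such a matrix be close to $A_w$, and set the tags equal to $1$. It presents a $K$-vector space of dimension $3k$, in which its columns span deformations $\widetilde U_p$ of the $U_p$. The rows with monomial $p_je_{j'}$ give $\widetilde U_{jj'}\subset\widetilde U_j$, so inclusions within a layer are preserved. The rows with monomial $p_j$ deform the syzygies of $U_j$. By Lemmas~\ref{lem:configuration}(iv) and \ref{lem:system}(i), an algebraic procedure independent of $w$ recovers $w$. Let $\cR_w$ be the set on which this procedure is defined and returns $w$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Let $A(x)$ be a matrix of linear forms in $x=(b_1,\dots,b_a)$, of generic rank $r$, satisfying (A1)--(A3). Append a zero column, and let $z$ be the coordinates on the enlarged source. Let $l$ be the dimension of the generic kernel, and fix a constant matrix $B$ which maps it isomorphically onto $\CC^l$. Let $A_*$ consist of $r$ generically independent rows.

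Introduce further variables $t,b_0,b_{a+1},\dots,b_s$, and rows $A_1(x),\dots,A_s(x)$. Every row of $A$ is listed twice among the $A_j$ with $j>a$, and all the other $A_j$ are zero. The remaining indices $j>a$ are called \emph{spare}, and we assume that there are at least $4l$ of them.

Let $\mathfrak M$ be the space of $l\times l$ matrices spanned by the Toeplitz matrices and by those supported on the first row or column. Choose $M(b)=\sum_{j\ge0}b_jM_j$, with all $M_j\in\mathfrak M$ non-zero and with the spare ones spanning $\mathfrak M$. Define $F_A=(F',F'')$ by
\begin{equation}\label{eq:map}
F'=\Bigl(t^2,\ tb_0,\ \bigl((t+jb_0)b_j+A_j(x)z\bigr)_{1\le j\le s},\ A_*(x)z\Bigr),\qquad F''=M(b)Bz .
\end{equation}
Write $A_j=R_j(x)A_*$, with $R_j$ rational. On the chart $t=1$, the image point determines rationally first $b_0$ and $x$, then the other $b_j$, and finally $z$. So $F_A\in\cB$. We write $F'=\bA(x)z+q(t,b)$.

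\begin{Proposition}\label{prop:rigidity}
Let $F_\tau$ be an arc in $\cB$ through $F_A$. After acting by an arc in $\bG$ through the identity, we have $F'_\tau=\bA_\tau(x)z+q_\tau(t,b)$, where $\bA_\tau$ has generic rank $r$.
\end{Proposition}

We prepare the proof. For general $x$, consider the pairs $(b,\kappa)$ with $0\ne\kappa\in\ker\bA(x)$ and $M(b)B\kappa=0$. Toeplitz matrices map any non-zero vector onto $\CC^l$, so these pairs form an irreducible variety $\mathcal I$. The space $\mathfrak M$ contains the matrices
$$
\begin{pmatrix}\alpha\beta&\alpha\\ \beta&1\end{pmatrix}
$$
for all rows $\alpha$ and columns $\beta$ of length $l-1$. Therefore, at a general point of $\mathcal I$, the matrix $M(b)$ has corank one and $d(\det M)\ne0$. Moreover, if $\lambda$ spans its left kernel, the pair $([\lambda],[B\kappa])$ is general. In particular, the numbers $\sigma_j=\lambda M_jB\kappa$ are non-zero, and $\sum_j\sigma_jb_j=0$.

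Let $g=(g_{-1},g_0,\dots,g_s,g_*)$ be a vector in the target of $F'$. Put $(\Pi g)_j=g_j-R_j(x)g_*$, with $R_{-1}=R_0=0$. Then $\ker\Pi=\im\bA(x)$. If $g=dF'(\dot t,\dot b,\dot z)$, then $\dot t$ and $\dot b$ are determined by
\begin{equation}\label{eq:solve}
\begin{gathered}
2t\dot t=g_{-1},\qquad t\dot b_0+b_0\dot t=g_0,\\
(t+jb_0)\dot b_j+b_j(\dot t+j\dot b_0)+\bigl(\Pi\bA(\dot x)z\bigr)_j=(\Pi g)_j\qquad(1\le j\le s).
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:poles}
Fix a general point of $\mathcal I$, and let $g$ be an affine function of $(t,z)$. If $\sum_j\sigma_j\dot b_j$ does not depend on $t$, then $\dot t$ and $\dot b_j$ are the coefficients of $t$ in $g_{-1}/2$ and in $(\Pi g)_j$, respectively.
\end{Lemma}

\begin{proof}
These coefficients are the limits of $\dot t,\dot b_j$ for $t\to\infty$. So it is enough to exclude finite poles in $t$, for general $z$.

At $t=-jb_0$ with $j>a$, only $\dot b_j$ can have a pole, and $\sigma_j\ne0$. At $t=-jb_0$ with $1\le j\le a$, the residue of the sum is the residue of $\dot b_j$ multiplied by $\sigma_j$ plus a linear form in $z$. So $\dot b_j$ is regular, and then so are the others.

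If there is a pole at $t=0$, then $\dot b_0$ has a pole of larger order than $\dot t$. Since $\Pi\bA(x)=0$, to leading order $\dot b_j=-b_j\dot b_0/b_0$ for all $j\ge1$. The leading term of the sum is then $2\sigma_0\dot b_0\ne0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:slices}
A constant matrix $P$ with $\Pi P\kappa=0$ for general $x$ and all $\kappa\in\ker\bA(x)$ is a value of $\bA$. A constant symmetric bilinear map $Q$ with $\Pi Q(z,\kappa)=0$ for all such $\kappa$ and all $z$ is zero.
\end{Lemma}

\begin{proof}
By (A1), equal rows of $\bA$ correspond to equal rows of $P$, and zero rows to zero rows. By (A2) we may subtract a value of $\bA$, so that only the appended column of $P$ remains. It gives a constant vector in $\im A(x)$. Placed in any single column, this vector forms a value $A(\xi)$ by (A2), and $\xi=0$ by (A3).

It follows that $Q(z,z')=\bA(Lz)z'=\bA(Lz')z$ for a linear map $L$. Take for $z$ a basis vector. Then $\bA(Lz)$ vanishes on all the combinations of rows which vanish in the corresponding column. So $Lz=0$ by (A3).
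\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
We arrange, by induction on $p$, that the following hold modulo $\tau^p$. The block $F'_\tau$ has the stated form, the minors of size $r+1$ of $\bA_\tau$ vanish, and the part of $F''_\tau$ quadratic in $z$ vanishes on $\ker\bA_\tau$. This is clear for $p=1$. To pass from $p$ to $p+1$ we only use elements of $\bG$ congruent to $1$ modulo $\tau^p$, so the process converges.

Allowing coefficients rational in $x$, lift $F_\tau\bmod\tau^p$ to a map $\widehat F_\tau$ having these properties exactly. Write $F_\tau\equiv\widehat F_\tau+\tau^pG$ and $G=(G',G'')$. We can do this so that, up to quadratic forms in $(t,b)$,
$$
G'=tP_tz+b_0P_0z+\sum_{i>a}b_iP_iz+T(x)z+Q(z,z).
$$
Here $P_t,P_i,Q$ are constant and $T$ is rational. The part $G''_2$ of $G''$ quadratic in $z$ has coefficients depending only on $x$.

Take a general point of $\mathcal I$ and general $t,z$. Near $u=(t,b,z)$ the map $\widehat F'_\tau$ is a submersion. Its fibers are translates of kernels, and $\widehat F''_\tau$ is affine on them. So Lemma~\ref{lem:fold} applies, with $u_h=(t,b,z+h\kappa)$ and
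$$
\lambda_h(g,g'')=\lambda g''-\lambda M(\dot b)B(z+h\kappa).
$$
Here $\dot b$ is given by \eqref{eq:solve}. It is independent of $h$, because $\bA$ has constant rank near $x$ and hence $\Pi\bA(\dot x)\kappa=0$.

The coefficient of $h^3$ in $\lambda_hG(u_h)$ gives $\sum\sigma_j\dot b_j=0$ for $g=Q(\kappa,\kappa)$. By Lemma~\ref{lem:poles}, $\dot b=0$ for this $g$. The coefficient of $h^2$ then gives
\begin{equation}\label{eq:h2}
\sum_j\sigma_j\dot b_j=\lambda G''_2(\kappa)\qquad\text{for }g=\partial_\kappa G'(u).
\end{equation}
By Lemma~\ref{lem:poles} again, $\dot t=(P_t\kappa)_{-1}/2$ and $\dot b_j=(\Pi P_t\kappa)_j$. In particular, $\dot t,\dot b_0,\dot x$ are constant linear functions of $\kappa$. We make them zero by adding to $t,b_0,x$ suitable linear forms in $z$, multiplied by $\tau^p$. Now \eqref{eq:solve} reads $(\Pi g)_j=(t+jb_0)\dot b_j$. Its terms in $z$ give $\Pi Q(z,\kappa)=0$, so $Q=0$ by Lemma~\ref{lem:slices}. Its terms free of $t$ and $z$ say that
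\begin{equation}\label{eq:rest}
\Pi\Bigl(b_0P_0+\sum_{i>a}b_iP_i+T(x)\Bigr)\kappa-b_0\,(j\dot b_j)_j
\end{equation}
vanishes whenever $M(b)B\kappa=0$.

Fix $x$. For each $\kappa\ne0$ the affine map $b\mapsto M(b)B\kappa$ is onto. So \eqref{eq:rest} equals $c\,M(b)B\kappa$, where the matrix $c$ is a regular function of $[\kappa]$, hence depends only on $x$. Take for $\kappa$ the basis vector of the appended column, and compare the coefficients of the spare variables. We find $c=\Pi c_0$ with $c_0$ constant. Replacing $F'_\tau$ by $F'_\tau-\tau^pc_0F''_\tau$, we get $c=0$. Thus
$$
\Pi T\kappa=0,\qquad \Pi P_i\kappa=0\quad(i>a),\qquad \bigl(\Pi(P_0-jP_t)\kappa\bigr)_j=0 .
$$

The last equation says that $R_j(P_0\kappa-jP_t\kappa)_*$ is a constant linear function of $\kappa$. Each non-zero row occurs for two values of $j$. Hence $R_j(P_t\kappa)_*$, and with it $\dot b_j$, is a constant linear function of $\kappa$. Changing $b_j$ as before, we get $\dot b=0$, and so $\Pi P_t\kappa=\Pi P_0\kappa=0$.

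By Lemma~\ref{lem:slices}, $P_t$ and all the $P_i$ are values of $\bA$. We remove them by adding to $x$ linear forms in $t,b_0,b_i$, multiplied by $\tau^p$. Now $F'_\tau$ has the required form modulo $\tau^{p+1}$, and $\Pi T\kappa=0$ is the rank condition to that order. Finally, \eqref{eq:h2} gives $\lambda G''_2(\kappa)=0$ for a general pair $(\lambda,\kappa)$. So $G''_2$ vanishes on the kernel, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:lower}]
The maps $F_w=F_{A_w}$ need $O(k)$ variables, and we may add spare variables at will. So they exist on $\PP^n$, for some $k$ at least a fixed positive multiple of $n$.

Let $\cS\subset V^{n+1}$ be the set of tuples whose first block is $\bA'(x)z+q'(t,b)$, where the submatrix of $\bA'$ in the place of the first copy of $A$ belongs to $\cR$. It is defined by equations of degree at most $n+1$.

Choose a component $Z$ of $\cB$ through $F_w$, and a Zariski dense arc in $Z$ through $F_w$. By Proposition~\ref{prop:rigidity} and (A4), an arc in $\bG$ through the identity moves it into $\cS$. So $Z\cap\cS$ has a component $Z_w$ through $F_w$ such that $\bG\cdot Z_w$ is dense in $Z$. By (A5), the submatrix of the general point of $Z_w$ lies in $\cR_w$. Hence different $w$ give different $Z_w$.

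For fixed $Z$, consider
$$
\{(g,F)\in\bG\times Z\mid gF\in\cS\}\simeq\bG\times(Z\cap\cS).
$$
Its components $\bG\times Z_w$ dominate $Z$. A fiber over $Z$ is defined by equations of degree at most $3n+3$ in $2(n+1)^2$ variables. By B\'ezout's theorem, at most $(3n+3)^{2(n+1)^2}$ choices $w$ give the same $Z$. Therefore
$$
N(n)\ge2^{(k-1)k^2/6}\,k^{-O(1)}\,(3n+3)^{-2(n+1)^2},
$$
which is at least $\exp(cn^3)$ for large $n$.
\end{proof}

\section{Degenerations of the inverse image of a line}\label{sec:degenerations}

The notation of Sections~\ref{sec:identities}--\ref{sec:lower} is no longer in force. Let $\Lambda\subset V^{n+1}$ be a general affine subspace of dimension $c\ge1$, and denote by $f_b$ the map defined by $b\in\Lambda$. The sum of the degrees of the components of $\overline\cB$ of codimension $c$ is the number of isolated points of $\Lambda\cap\cB$. In this section we attach a valuation to each such point $z$.

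Let $K$ be an algebraic closure of $\CC(\Lambda)$. The generic member $f$ of $\Lambda$ is a morphism with reduced Jacobian divisor. Choose general affine coordinates on the source, and general affine coordinates $(y,s)\in\Af^{n-1}\times\Af^1$ on the target. The lines $y=\text{const}$ pass through a general point $o$ at infinity. The inverse image under $f$ of the generic one is a smooth connected curve $C$ over $\Omega=\overline{K(y)}$. The map $s\colon C\to\PP^1$ has degree $2^n$ and is unramified over $\infty$.

All valuations are trivial on $\CC$ and may have any rank. Let $\nu$ be a valuation of $K$ centered at $z$, and let $v$ extend to $\Omega$ its Gauss extension to $K(y)$. Mark the ramification points of $s$ on $C$, and let $\mathcal C\to\PP^1$ be the stable map over $\OO_v$ which extends $s$ \cite{FP97}.

Let $E=\bigcup E_i$ be the hypersurface of Lemma~\ref{lem:exceptional} for $f_z$. The inverse of $f_z$ gives a component $C_0$ of the special fiber, which maps isomorphically to $\PP^1$. Off $E$ the family is \'etale over $\PP^1$ along $C_0$. So the special points of $C_0$ are nodes, and they lie over the roots of $E$ on the generic line.

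The \emph{thickness} of a node with local equation $uu'=\epsilon$ is $v(\epsilon)$. Let $\rho_i(\nu)$ be the thickness of the node over a root of $E_i$, or $\infty$ if there is none. Since $E_i$ is irreducible, all the choices of $v$ and of the root are conjugate, so this is well defined. Put $\rho(\nu)=\min_i\rho_i(\nu)$. It is finite, because the special fiber is connected of degree $2^n$.

\begin{Lemma}\label{lem:node}
Let $q$ be a node on $C_0$, and let $\eta$ be the other component through $q$.
\begin{enumerate}
\item There are branch values $\alpha,\beta$ of $s$ such that $v(\beta-\alpha)$ is the thickness of $q$, and $t=(s-\alpha)/(\beta-\alpha)$ restricts to a function on $\eta$ with a simple pole at $q$.
\item Assume that $t$ has degree one on $\eta$. Let $R(t)$ be the monic polynomial whose roots are the special points of $\eta$ other than $q$. Let $L$ be generated over $\CC(\Lambda)(y)$ by two ramification points over $\alpha,\beta$. Then some function $\chi\in L(C)$, regular off the ramification points and the poles of $s$, restricts on $\eta$ to $R^{-\ell}$ for some $\ell>0$.
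\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Extend $s$ to an admissible cover \cite{HM82}. Its target is a tree of lines which contains the original one, and whose other lines have at least three special points. The model $\mathcal C$ is obtained by contracting rational tails and chains without ramification points.

By the Riemann--Hurwitz formula, applied from the leaves inwards, the components of these tails have degree one. The same then holds along the chain from $C_0$ to $\eta$, starting from $C_0$. So this chain maps isomorphically onto a path, and thicknesses are preserved. Thus $\eta$ lies over the line of a disc whose radius is the thickness of $q$, and it is unramified at $q$. This line has two finite special points, which provide $\alpha$ and $\beta$.

(ii) The same argument shows that no contracted chain joins $\eta$ to itself. So $\eta$ is a smooth rational curve contracted by $s$, and $\deg R\ge2$ by stability. The relative dualizing sheaf, twisted by the marked points and by $s^*\OO(3)$, is relatively ample. The form $dt/R$ is a section of its restriction to $\eta$.

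Work over the integral closure of $\OO_v\cap L$ in a finite Galois extension over which the stable model exists. By Serre vanishing, for large $\ell$, the form $(dt/R)^\ell$ on $\eta$ and its conjugates on the conjugates of $\eta$ lift to a common global section. Average this section over the Galois group, and divide it by $dt^\ell$.
\end{proof}

We call the degree of $t$ on $\eta$ the \emph{degree} of $q$.

\begin{Lemma}\label{lem:divisor}
There are a projective birational morphism $\Lambda'\to\Lambda$, with $\Lambda'$ smooth, and an effective $\QQ$-divisor $\Theta$ whose support is the fiber over $z$, such that $\rho(\nu)=\nu(\Theta)$ for all $\nu$ centered at $z$.
\end{Lemma}

\begin{proof}
Fix $\nu$ and $v$. The model $\mathcal C$ is defined over a finitely generated subring $\mathcal A\subset\OO_v$ containing $\CC[\Lambda][y]$. Since $\OO_v$ is strictly henselian, after enlarging $\mathcal A$ we may assume the following.
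\begin{itemize}
\item The roots of $E$ remain distinct on $\Spec\mathcal A$, and the only birational map in the image of $\Spec\mathcal A$ in $\Lambda$ is $z$.
\item The point of $C_0$ over $o$ extends to a section, given by the local inverse of $f_b$ at $o$.
\item The nodes have local equations $uu'=\epsilon$ with $\epsilon\in\mathcal A$. The dual graph of any fiber is obtained from the special one by contracting the edges with $\epsilon\ne0$.
\item The ideal generated by the $\epsilon$ of the nodes on $C_0$ is generated by a root $g^{1/M}$ of some $g\in\CC(\Lambda)$.
\end{itemize}

Let $\xi\in\Spec\mathcal A$ lie over the generic point of $\{b\}\times\Af^{n-1}$, where $b$ is any point of the scheme $\Lambda$. We claim that $g(\xi)=0$ if and only if $b=z$. If $g(\xi)=0$, the component through the section has degree one over $\PP^1$. So the local inverse of $f_b$ at $o$ is rational along the generic line through $o$. Hence $f_b$ is birational, and $b=z$.

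Conversely, if $b=z$, this component is rational of degree one, with special points only over the roots of $E$. If a node on $C_0$ were smoothed, the component would absorb a stable rational tree contracted by $s$. It would then have two special points over the same root, which is impossible.

The valuations $\nu'$ of $\CC(\Lambda)$ whose Gauss extension has a prolongation non-negative on $\mathcal A$ form an open subset of the Zariski--Riemann space. Indeed, Gauss extension is continuous, and restriction in a finite field extension is open. By the claim, such a $\nu'$ is centered at $z$ if and only if $\nu'(g)>0$, and then $\rho(\nu')=\nu'(g)/M$. By quasi-compactness, finitely many of these open sets cover the valuations centered at $z$. They come from open subsets of one smooth model $\Lambda'$, on which the divisors $\operatorname{div}(g)/M$ glue to $\Theta$.
\end{proof}

\begin{Lemma}\label{lem:big}
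\begin{enumerate}
\item The class $-\Theta$ is big on some component of $\Theta$.
\item A big $\QQ$-divisor $\Sigma$ on a smooth projective variety of positive dimension is big on one of its components with positive coefficient.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose an effective divisor $H$, containing the support of $\Theta$, with $-H$ relatively ample. Let $e>0$ be maximal with $H-e\Theta\ge0$. Restrict $-e\Theta=-H+(H-e\Theta)$ to a component of $\Theta$ which does not occur in $H-e\Theta$.

(ii) Write $\Sigma=\Sigma_+-\Sigma_-\sim_\QQ H+\Sigma'$, with $H$ ample and $\Sigma'$ effective. Let $e$ be maximal with $\Sigma'-e\Sigma_+\ge0$. Then $(1-e)\Sigma\sim_\QQ H+(\Sigma'-e\Sigma_+)+e\Sigma_-$, so $e<1$. Restrict to a component of $\Sigma_+$ which does not occur in $\Sigma'-e\Sigma_+$.
\end{proof}

From now on we regard $t$ as a new variable, and $v$ as an extension to $\overline{K(y,t)}$ of the Gauss valuation. If $\kappa$ is the residue field of $\nu$, that of $v$ is $\overline{\kappa(y,t)}$. The value group of $\nu$ is divisible, so $\OO_v$ is a strict henselization of the Gauss valuation ring. Hence every constant vector field $\partial$ in $(y,t)$ commutes with taking residues, and
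\begin{equation}\label{eq:cauchy}
v(\partial g)\ge v(g)\qquad\text{for all }g\in\overline{K(y,t)}.
\end{equation}

\begin{Lemma}\label{lem:differential}
Let $\fD\subset\overline{\kappa(y,t)}$ be an algebraically closed differential subfield containing $\CC(y,t)$, and put $k=\fD\cap\kappa$. Then $\fD=\overline{k(y,t)}$. If $g\ne0$ and all the $\partial g/g$ lie in $\fD$, then $g$ is the product of an element of $\kappa$ and an element of $\fD$.
\end{Lemma}

\begin{proof}
A differential field is linearly disjoint, over its own constants, from the constants of any extension \cite[Chapter II, Section 1]{Kol73}. This gives the first assertion. For the second, extend a $k$-valued place of $\kappa$ over $k$ to a Gauss place of $\overline{\kappa(y,t)}$. Its residue field is $\fD$. Scale $g$ by a constant to make it a unit. Its residue has the same logarithmic derivatives as $g$, so their quotient is constant.
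\end{proof}

\begin{Definition}
A \emph{slot} consists of two ramification points of $C$, with branch values $\alpha\ne\beta$, and of points $x^0,\dots,x^n$ of $C$ over $s=\alpha+(\beta-\alpha)t$, with $x^i\ne x^0$ for $i\ge1$. Its \emph{scale} is $\sigma=\beta-\alpha$. Its \emph{differences} $\delta_i\ne0$ are the differences between the first coordinates of $x^i$ and $x^0$.

A slot is \emph{attached} to a node $q$ if $\alpha,\beta$ are as in Lemma~\ref{lem:node} and $x^0$ specializes to the generic point of $\eta$. If moreover $q$ has degree one, the \emph{pole function} of the slot is $\partial_tR/R$.
\end{Definition}

\begin{Proposition}\label{prop:valuation}
For some $j\in\{1,2\}$ there are a valuation $v$ as above, of rank $j$, and $j$ non-empty groups of at most $n+1$ slots, with the following properties.
\begin{enumerate}
\item The rank-one coarsening of $v$ is centered at $z$. The slots of the $i$-th group are attached to nodes for the rank-$i$ coarsening.
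\item The scales in one group have the same positive value. If $j=2$, the value for the first group exceeds that for the second by a positive element of the proper convex subgroup.
\item The residue field of $v$ contains a differential field of transcendence degree $c+n-j$ generated by $y,t$ and by elements of the following types: residues of $\partial\sigma/\sigma$ and $\partial\delta_i/\delta_i$, residues of ratios of scales in one group, and pole functions.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{The first group.} Let $W$ be a component of $\Theta$ on which $-\Theta$ is big. Let $\nu_1$ extend $\ord_W$ to $K$, with residue field $\kappa_1$, and let $v_1$ be as above. Call $i$ \emph{active} if $\rho_i(\nu_1)=\rho(\nu_1)$. For each active $i$ choose a node $q_i$ over $E_i$, with adjacent component $\eta_i$, and a slot attached to it. The points $x^1,\dots,x^n$ are chosen below.

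Start a list with the residues of the $\partial\sigma/\sigma$, the residues of the ratios of scales, and the pole functions. Let $\fD=\overline{k(y,t)}$ be the algebraic closure of the differential field generated by the list and by $y,t$. We enlarge the list until each cover $t\colon\eta_i\to\PP^1$ is defined over $\overline{k(y)}$.

The decomposition group of $v_1$ over $\Omega(t)$ is the absolute Galois group of $\overline{\kappa_1(y)}(t)$. The stabilizer of $x^0$ in it corresponds to the function field of $\eta_i$. Let $\Gamma$ be the normal subgroup fixing $\fD$. We want $\Gamma$ to fix $x^0$. If it does not, take another point of the orbit $\Gamma x^0$ as the next point of the slot. Add the logarithmic derivatives of the corresponding difference $\delta$ to the list.

By Lemma~\ref{lem:differential}, the new group $\Gamma'$ fixes the leading term of $\delta$. So the average of $\delta$ under $\Gamma'$ is non-zero, and the two points lie in different $\Gamma'$-orbits. Since $\Gamma'$ is normal, the size of the orbit of $x^0$ is at least halved. As $\deg s=2^n$, at most $n$ steps are needed. Unused points are chosen arbitrarily.

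If $k=\kappa_1$ at the end, the proposition holds with $j=1$.

\emph{Refining the valuation.} Assume $k\ne\kappa_1$. By Lemma~\ref{lem:differential} there is $\pi\in K$ such that $\sigma/\pi$ has residue in $\fD^*$ for all the scales of the group. Let $W_1\to W$ be a smooth projective $k$-model of a sufficiently large finite extension of $k\cdot\CC(W)$ in $\kappa_1$. It is generically finite onto its image in $W_k$, and this image lies over the generic point of $W$. So the pull-back of $-\Theta$ is big. The element $\pi$ defines a rational section of this pull-back; let $\Sigma$ be its divisor.

Choose a component $W'$ of $\Sigma$ as in Lemma~\ref{lem:big}(ii). Let $\nu_2$ be the composite of $\nu_1$ with an extension of $\ord_{W'}$, and refine $v_1$ accordingly to $v_2$. The refinement is trivial on $\fD$. So $\fD$ embeds in the new residue field, and the elements of the list are unchanged. By Lemma~\ref{lem:divisor},
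\begin{equation}\label{eq:scale}
v_2(\sigma)-\rho(\nu_2)=\nu_2(\pi)-\nu_2(\Theta)=\ord_{W'}\Sigma>0 .
\end{equation}

Let $i$ be active for $\nu_2$. Then it is active for $\nu_1$. The new adjacent component $\eta'_i$ is the one containing $q_i$ in the stable reduction of the pointed curve $\eta_i$. By \eqref{eq:scale}, it lies over a disc of radius larger than one in the old coordinate $t$. The components joining $\eta'_i$ to the section $q_i$, in any finer model, lie over still larger discs. So $t$ has a pole along all of them.

On the other hand, $(\eta_i,t)$ is defined over $\overline{k(y)}$, so it has a constant model. In that model all these components are contracted to $q_i$, where $1/t$ is \'etale. Hence the new node has degree one.

Moreover, the old node did not have degree one. Otherwise the pole function would show that the special points of $\eta_i$ are defined over $\overline{k(y)}$. The constant model would then be the stable one, and $t$ would be non-constant on $\eta'_i$.

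\emph{The second group.} Attach a slot to a node for each index active for $\nu_2$. Add to the list the logarithmic derivatives of the new scales, their ratios, and the pole functions. Suppose that the new field of constants is smaller than the residue field $\kappa_2$ of $\nu_2$. Since $-\Theta$ is big on $W'$, we can refine once more, to a valuation $\nu_3$. By the previous paragraph, an index active for $\nu_3$ has a node of degree greater than one for $\nu_2$. This is a contradiction. So the field of constants is $\kappa_2$, which has transcendence degree $c-2$, and the proposition holds with $j=2$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now place all these valuations on one variety of small degree. Let $Y$ parametrize $b\in\Lambda$, $(y,t)\in\Af^n$, and two groups of $n+1$ slots. Its coordinates include those of the $O(n^2)$ points, and the branch values. We add a last coordinate, equal to the inverse of the product of the scales, of the differences, of the denominators of $f_b$ at the points, and of the Jacobians of the systems defining the points.

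Thus $Y$ is \'etale over $\Lambda\times\Af^n$, of pure dimension $D=c+n=O(n^3)$. It is defined in an affine space of dimension $O(n^3)$ by equations of degree $n^{O(1)}$. By B\'ezout's theorem,
\begin{equation}\label{eq:degY}
\deg Y\le\exp\bigl(O(n^3\log n)\bigr).
\end{equation}
Filter $\OO(Y)$ by the degree in these coordinates. Constant vector fields in $(y,t)$ act on $\OO(Y)$. By Cramer's rule they raise degrees by at most some $\lambda_0=n^{O(1)}$.

For each isolated point $z$, Proposition~\ref{prop:valuation} gives a differential homomorphism $\OO(Y)\to\overline{K(y,t)}$ and a valuation $v_z$. Here we fill a group by repeating slots, and we repeat the first group if $j=1$. In particular, the ratios of scales in one group are units for every $v_z$.

\begin{Definition}
An element $\varphi$ of the residue field of $v_z$ has \emph{cost} at most $\lambda$ if there is a sequence $\chi_0,\chi_1,\ldots\in\OO(Y)$ such that
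\begin{enumerate}
\item $\deg\chi_m\le\lambda m+O(1)$ as $m\to\infty$;
\item for every isolated point $z'$, the values $v_{z'}(\chi_m)$ are bounded below;
\item $v_z(\chi_0)<\infty$, and $\chi_m/\chi_0$ has residue $\varphi^m$ at $v_z$.
\end{enumerate}
\end{Definition}

The constant in (i) may depend on everything except $m$. This matters because we have no control on the degree of the function $\chi$ of Lemma~\ref{lem:node}.

\begin{Lemma}\label{lem:cost}
The generators in Proposition~\ref{prop:valuation}\textup{(iii)} have cost at most $n^{O(1)}$. If $\varphi$ has cost at most $\lambda$, then $\partial^a\varphi$ has cost at most $\lambda+a\lambda_0$.
\end{Lemma}

\begin{proof}
Except for the pole functions, the generators are residues of functions of degree $n^{O(1)}$. These are integral at every $v_{z'}$ by \eqref{eq:cauchy}, so we take their powers.

Let $\varphi=\partial_tR/R$, and let $\chi$ be as in Lemma~\ref{lem:node}(ii), evaluated at $x^0$. After multiplying by a polynomial in $(b,y)$ we have $\chi\in\OO(Y)$, and $\partial_t\chi/\chi$ has residue $-\ell\varphi$. Let $u_1,\dots,u_M$ be the functions $1/(t-a)$, for the roots $a$ of $R^\ell$ counted with multiplicity. Then the residue of $(-1)^i\partial_t^i\chi/(i!\,\chi)$ is the complete symmetric polynomial $h_i(u_1,\dots,u_M)$.

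By the Jacobi--Trudi formula, $\varphi^m=\ell^{-m}(\sum u_i)^m$ is a rational linear combination of products $h_{i_1}\cdots h_{i_M}$ with $i_1+\dots+i_M=m$. Let $\chi_m$ be the corresponding combination of products of $M$ derivatives of $\chi$. Its degree is at most $\lambda_0m+M\deg\chi$. By \eqref{eq:cauchy}, $v_{z'}(\chi_m)\ge Mv_{z'}(\chi)$. So $\varphi$ has cost at most $\lambda_0$.

For the second assertion, let $(\chi_m)$ be a sequence for $\varphi$. Expand
$$
\Bigl(\sum_{i=0}^a(-1)^{a-i}\binom aiX_i\Bigr)^m,
$$
and replace each monomial $\prod_iX_i^{m_i}$ by the power series $\prod_i\exp(i\varepsilon\partial)\chi_{m_i}$. Let $\chi'_m$ be the coefficient of $\varepsilon^{am}$ in the result. Its degree is at most $(\lambda+a\lambda_0)m+O(1)$, and (ii) follows from \eqref{eq:cauchy}. After division by $\chi_0^{a+1}$, the residue of the series is
$$
\Bigl(\sum_{i=0}^a(-1)^{a-i}\binom ai\exp(i\varepsilon\partial)\varphi\Bigr)^m\bigl(1+O(\varepsilon)\bigr)=\varepsilon^{am}(\partial^a\varphi)^m+O(\varepsilon^{am+1}).
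$$
This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:upper}]
Fix $j\in\{1,2\}$. Let $Z$ be the set of isolated points of $\Lambda\cap\cB$ for which Proposition~\ref{prop:valuation} gives rank $j$.

Let $z\in Z$, and adjoin the derivatives of the generators one order at a time. Once the transcendence degree fails to increase, it never increases again. So the derivatives of order at most $D$ contain a transcendence basis. Mixed derivatives are linear combinations of powers of constant vector fields. By Lemma~\ref{lem:cost} we obtain algebraically independent residues $\varphi_1,\dots,\varphi_{D-j}$ of cost at most $\lambda$, where $\lambda=n^{O(1)}$ does not depend on $z$.

For a multi-index $\mathbf m$ of length $D-j$, let $\chi_{z,\mathbf m}$ be the product of the corresponding terms of the sequences. Choose $e_z\in\CC[\Lambda]$ equal to $1$ at $z$ and vanishing to high order at the other points of $Z$. By condition (ii) of the definition, and since the rank-one coarsenings have distinct centers, we can arrange that
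\begin{equation}\label{eq:separate}
v_z(e_{z'}\chi_{z',\mathbf m})>v_z(e_z\chi_{z,0})\qquad\text{for all }z'\ne z\text{ and all }\mathbf m .
\end{equation}

Let $\sigma=(\sigma_1,\dots,\sigma_j)$ be the scales of the first slots of the groups. By Proposition~\ref{prop:valuation}(ii), all the $v_z$ induce the same valuation ring of $\CC(\sigma)$, and its residue field is $\CC$. We claim that the functions $e_z\chi_{z,\mathbf m}$ are linearly independent over $\CC[\sigma]$.

In a non-trivial relation, choose a coefficient of minimal value, and let $z$ be its index. Divide the relation by this coefficient and by $e_z\chi_{z,0}$, and take residues at $v_z$. By \eqref{eq:separate} the terms with $z'\ne z$ disappear. What remains is a non-trivial polynomial relation among the $\varphi_i$, a contradiction.

Hence the functions $e_z\sigma^{\mathbf a}\chi_{z,\mathbf m}$, with $z\in Z$ and $|\mathbf a|+|\mathbf m|\le m$, are linearly independent over $\CC$. They have degree at most $\lambda m+O(1)$. Comparing with the Hilbert function of $Y$, we get
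$$
|Z|\binom{m+D}{D}\le\deg Y\cdot\frac{(\lambda m)^D}{D!}\bigl(1+o(1)\bigr)\qquad(m\to\infty).
$$
By \eqref{eq:degY}, $|Z|\le\lambda^D\deg Y\le\exp(O(n^3\log n))$. Summing over $j$ and over the $O(n^3)$ values of $c$ proves the theorem.
\end{proof}

Since $\cB$ has $N(n)$ irreducible components, Theorem~\ref{intro:main} follows from Theorems~\ref{intro:lower} and \ref{intro:upper}.

\begin{thebibliography}{CCMMM25}

\bibitem[BCW82]{BCW82}
H. Bass, E. H. Connell and D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. \textbf{7} (1982), 287--330.

\bibitem[BCM15]{BCM15}
C. Bisi, A. Calabri and M. Mella, \emph{On plane Cremona transformations of fixed degree}, J. Geom. Anal. \textbf{25} (2015).

\bibitem[BF13]{BF13}
J. Blanc and J.-P. Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. \textbf{178} (2013).

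\bibitem[BV11]{BV11}
A. Bruno and A. Verra, \emph{The quadro-quadric Cremona transformations of $\PP^4$ and $\PP^5$}, Mem. Accad. Sci. Torino \textbf{35} (2011).

\bibitem[CCMMM25]{CCMMM25}
A. Calabri, S. Cantat, A. Massarenti, F. Maucourant and M. Mella, \emph{Algebraic growth of the Cremona group}, arXiv:2503.04678.

\bibitem[Dra06]{Dra06}
J. Draisma, \emph{Small maximal spaces of non-invertible matrices}, Bull. London Math. Soc. \textbf{38} (2006).

\bibitem[FP97]{FP97}
W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997.

\bibitem[GM26]{GM26}
G. Grassi and A. Massarenti, \emph{Quadratic Cremona transformations of $\PP^4$}, arXiv:2608.18646.

\bibitem[HM82]{HM82}
J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982).

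\bibitem[Jel20]{Jel20}
J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).

\bibitem[Kol73]{Kol73}
E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[Mn\"e88]{Mnev88}
N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988.

\bibitem[PRV01]{PRV01}
I. Pan, F. Ronga and T. Vust, \emph{Transformations birationnelles quadratiques de l'espace projectif complexe \`a trois dimensions}, Ann. Inst. Fourier \textbf{51} (2001).

\bibitem[PR14]{PR14}
L. Pirio and F. Russo, \emph{Quadro-quadric Cremona transformations in low dimensions via the JC-correspondence}, Ann. Inst. Fourier \textbf{64} (2014), 71--111.

\bibitem[Vak06]{Vakil06}
R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

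\end{thebibliography}

\end{document}
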